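# Ground-State Dirac Monopole with a Planar Star of Strings

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the ground state of a strongly interacting ferromagnetic Bose–Einstein condensate of any integer spin $F\ge1$ in a static quadrupole field is a Dirac monopole, and we determine its strings. In the Thomas–Fermi limit there are exactly $2F$ of them. They are singly quantized and straight, lie in the equatorial plane of the field, and meet at equal angles $\pi/F$. The proof treats the full three-dimensional spinor Gross–Pitaevskii energy, with no adiabatic or point-vortex approximation. It also yields the interaction between two strings, which we show to be a strictly convex function of their angle. For $F=1$ this establishes a ground state previously found numerically. For $F\ge2$ it gives a regular planar star in place of the polyhedra found on spherical shells.

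*Introduction.—*Topology fixes the total charge of a set of defects but leaves their number and shape to energetics. The magnetic monopole is a classic example. Dirac showed that the wave function of a charged particle has nodal lines ending on the monopole, with a total winding set by its charge [1]. His argument does not say how many lines there are or where they run.

Spinor Bose–Einstein condensates make this a concrete question. A monopole with one doubly quantized string was proposed for spin 1 [2,3] and later observed [4]. Ruokokoski, Pietilä, and Möttönen [5] found numerically that a monopole is the spin-1 ground state in a static quadrupole field. It has two opposite, singly quantized strings, whose direction they explained by minimal length. Such a monopole also emerges from the decay of an isolated one [6,7].

Ground states of higher charge have been studied on thin spherical shells in an isotropic monopole field. There, simulations give the polyhedra of the Thomson problem [8], and a point-vortex ansatz gives a logarithmic repulsion [9]. Rigorous vortex interaction energies are known in the plane [10], on closed surfaces [11], and for nearly parallel filaments in three dimensions [12,13]. These results do not cover lines that meet at finite angles, or a spinor order parameter.

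In this Letter, we solve the three-dimensional ground-state problem in the Thomas–Fermi limit for every integer spin. To our knowledge, this is the first proof of the configuration of Ref. [5], and the planar star for $F\ge2$ is new.

Consider the field $\mathbf B=B'(x,y,-2z)$. After a global spin rotation and, if necessary, the reflection $z\to-z$, the Zeeman term is a negative multiple of $\mathbf q\cdot\boldsymbol{\mathcal F}$. Here $\mathbf q=(x,y,2z)$, and $\boldsymbol{\mathcal F}$ is the vector of spin matrices. A spinor $\zeta$ aligned with $\mathbf q$ has the connection $\mathbf A=-i\zeta^\dagger\nabla\zeta$, with

$$\nabla\times\mathbf A=2F\,\mathbf r/|\mathbf q|^3. \tag{1}$$

This is a monopole field of flux $2\pi n$, where $n=2F$.

*Mean-field theory.—*We measure lengths in a unit $L_0$ and set $\varepsilon=(a_r/L_0)^2$, where $a_r$ is the radial oscillator length. The free energy of $\Psi:\mathbb R^3\to\mathbb C^{2F+1}$ is

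$$E_\varepsilon[\Psi]=\int\Big\{\tfrac12|\nabla\Psi|^2+\varepsilon^{-2}\Big[(V-\mu)|\Psi|^2-b\,\Psi^\dagger\mathbf q\cdot\boldsymbol{\mathcal F}\Psi+\tfrac12|\Psi|^4+Y(\Psi)\Big]\Big\}d\mathbf r, \tag{2}$$

with $V=(x^2+y^2+\lambda^2z^2)/2$ and fixed $\mu,b,\lambda>0$. The Thomas–Fermi limit is $\varepsilon\to0$. A ground state is a global minimizer of Eq. (2), which exists by the direct method.

The spin-dependent contact interaction is

$$Y(\Psi)=\tfrac12\sum_S(g_S/g_{2F}-1)\,|\Pi_S(\Psi\otimes\Psi)|^2,$$

where $\Pi_S$ projects on total spin $S$. We assume ferromagnetic or spin-independent couplings, $g_S\ge g_{2F}>0$. Then $Y\ge0$, and $Y=0$ on fully polarized spinors. For $F=1$ this is the condition $c_2\le0$, which holds in $^{87}$Rb.

The Thomas–Fermi density and its equatorial profile are

$$\rho=\max(\nu,0),\quad \nu=\mu-V+Fb|\mathbf q|,\qquad \rho_*(r)=\max(\mu-\tfrac12r^2+Fbr,\,0). \tag{3}$$

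Since $\nu$ is concave along rays, the cloud $\Omega=\{\rho>0\}$ is star-shaped. Its equatorial radius is $R=Fb+\sqrt{F^2b^2+2\mu}$. We put

$$\ell=\int_0^R\rho_*\,dr=\mu R+\tfrac12FbR^2-\tfrac16R^3$$

and assume

$$(\lambda^2-1)R<2Fb. \tag{4}$$

This admits all spherical and prolate traps, and mildly oblate ones. At fixed $r$, the function $\nu$ exceeds its equatorial value by $z^2[(1-\lambda^2)/2+3Fb/(|\mathbf q|+r)]$. As $r\le|\mathbf q|\le2r$, Eq. (4) gives

$$0<\rho-\rho_*\le Cz^2/r\qquad\text{in }\Omega\setminus\{z=0\}. \tag{5}$$

Here and below, $C$ and $c$ are positive constants that may change from line to line.

Let $\varphi$ be the azimuth and $\beta$ the polar angle of $\mathbf q$. We use the two Wu–Yang gauges [14],

$$\zeta_\pm=e^{\pm iF\varphi}e^{-i\varphi\mathcal F_z}e^{-i\beta\mathcal F_y}|F\rangle,\qquad \mathbf A_\pm=F(\pm1-\cos\beta)\nabla\varphi,$$

where $|F\rangle$ is the top eigenvector of $\mathcal F_z$. Unless stated otherwise, $\zeta$ and $\mathbf A$ mean $\zeta_\pm$ and $\mathbf A_\pm$ for $\pm z>0$. We write $P=\zeta\zeta^\dagger$ and $Q=1-P$.

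Let $t=\operatorname{artanh}(z/r)$. Then $\xi=e^{i\varphi-t}$ is a stereographic coordinate on the unit sphere. For distinct angles $\Phi=(\varphi_1,\dots,\varphi_n)$ define

$$v_\Phi=\zeta_+\prod_{j=1}^n\frac{1-\bar\xi e^{i\varphi_j}}{|1-\bar\xi e^{i\varphi_j}|},\qquad \Theta_\Phi=\sum_{j=1}^n\sum_{k\ge1}\frac{e^{-k|t|}}{k}\sin k(\varphi-\varphi_j). \tag{6}$$

Up to constant phases, $v_\Phi=e^{\pm i\Theta_\Phi}\zeta_\pm$ for $\pm z>0$. Thus $v_\Phi$ is smooth except on the rays along $\mathbf e_j=(\cos\varphi_j,\sin\varphi_j,0)$, and it winds $-1$ times around each of them.

Put $\boldsymbol\alpha_\Phi=\operatorname{sgn}(z)\nabla\Theta_\Phi=\sum_j\boldsymbol\alpha_{\varphi_j}$. This field is tangent to the spheres $r=\text{const}$ and satisfies $|\boldsymbol\alpha_\Phi|\le C/|z|$. It is divergence-free on each sphere, because $\Theta_\Phi$ is harmonic and the normal components match at the equator.

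The limiting energy of the state $\sqrt\rho\,e^{i\psi}v_\Phi$ will be

$$\mathcal U(\Phi,\psi)=\ell\Lambda(\Phi)+\tfrac12\int\Big[(\rho-\rho_*)|\boldsymbol\alpha_\Phi+\nabla\psi|^2+\rho_*|\nabla\psi|^2\Big]d\mathbf r, \tag{7}$$

where $\Lambda(\Phi)=-\pi\sum_{i\ne j}\ln|\mathbf e_i-\mathbf e_j|$. The real phase $\psi$ belongs to

$$\mathcal H=\Big\{\psi\in H^1_{\rm loc}(\Omega):\int\rho|\nabla\psi|^2<\infty\Big\}.$$

The energy (7) is finite by Eq. (5). It has a minimizer $\psi_\Phi$, unique up to a constant and linear in $\boldsymbol\alpha_\Phi$. The minimum of the second term is therefore a bounded quadratic form $\mathcal B(\boldsymbol\alpha_\Phi,\boldsymbol\alpha_\Phi)$ on $L^2((\rho-\rho_*)d\mathbf r)$. By axial symmetry,

$$\begin{aligned}\mathcal U(\Phi,\psi_\Phi)&=n\mathcal B(\boldsymbol\alpha_0,\boldsymbol\alpha_0)+\sum_{i\neq j}U(\varphi_i-\varphi_j),\\ U(\varphi)&=-\pi\ell\ln|2\sin(\varphi/2)|+\mathcal B(\boldsymbol\alpha_0,\boldsymbol\alpha_\varphi).\end{aligned} \tag{8}$$

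The pair potential $U$ is even, $2\pi$-periodic, and continuous on $(0,2\pi)$.

*Analytical results.—*Let $E^0_\varepsilon$ be the minimum of the scalar energy $\int[\frac12|\nabla\eta|^2+\varepsilon^{-2}(\frac12\eta^4-\nu\eta^2)]$. We define the excess energy

$$\Delta_\varepsilon[\Psi]=E_\varepsilon[\Psi]-E_\varepsilon^0-n\pi\ell|\ln\varepsilon|.$$

**Theorem.** Under the assumptions above, there is a constant $C_0$ with the following properties.

(i) If $\Delta_\varepsilon[\Psi_\varepsilon]$ is bounded above along a sequence $\varepsilon\to0$, then a subsequence converges in $L^4(\mathbb R^3)$ to $\sqrt\rho\,e^{i\psi}v_\Phi$, with $n$ distinct angles $\Phi$ and $\psi\in\mathcal H$. Along it, $\liminf\Delta_\varepsilon[\Psi_\varepsilon]\ge C_0+\mathcal U(\Phi,\psi)$.

(ii) For all distinct angles $\Phi$ and all $\psi\in\mathcal H$, $\limsup_{\varepsilon\to0}\min\Delta_\varepsilon\le C_0+\mathcal U(\Phi,\psi)$.

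(iii) $U$ is strictly convex on $(0,2\pi)$, and $\mathcal U(\Phi,\psi_\Phi)$ is minimal exactly when the angles are equally spaced.

Consequently, $\min\Delta_\varepsilon\to C_0+\min\mathcal U$. Every sequence of ground states has a subsequence that converges, up to a constant phase, to $\sqrt\rho\,e^{i\psi_\Phi}v_\Phi$ with $\varphi_j=\varphi_1+(j-1)\pi/F$.

By Eqs. (1) and (6), the superfluid velocity of this limit has the vorticity

$$\nabla\times\mathbf v_s=\frac{2F\,\mathbf r}{|\mathbf q|^3}-2\pi\sum_{j=1}^{2F}\mathbf e_j\,\delta_j,$$

where $\delta_j$ is the length measure on the $j$th ray. Part (i) also shows that a limit with a multiply quantized, bent, or out-of-plane string costs a divergent excess energy.

The proof has five steps. We divide out the density, bound the energy on each sphere, integrate over the radius, construct matching trial states, and minimize Eq. (8).

*Removing the density.—*For small $\varepsilon$ the scalar energy has a positive minimizer $\eta\in C^2$, which solves $\eta^3=\nu\eta+\frac{\varepsilon^2}2\nabla^2\eta$. Only rough estimates are needed; see Ref. [15] for refined Thomas–Fermi asymptotics.

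**Lemma 1.** On bounded sets, $|\eta^2-\rho|\le C\varepsilon^{2/3}$. For a sufficiently large fixed $R'$, $\int_{r>R'}(r^2\eta^2+\eta^4)\le C\varepsilon^4$.

*Proof.* Consider the ball of radius $\delta=\varepsilon^{2/3}$ about $\mathbf r_0$. On it, $\nu$ varies by $O(\delta)$.

Let $f$ be the first Dirichlet eigenfunction of the ball, with $f(\mathbf r_0)=\max f=1$. At a maximum $\mathbf r_1$ of $f/\eta$ we have $\nabla^2\eta/\eta\ge-\pi^2/\delta^2$. Hence $\eta(\mathbf r_0)^2\ge\eta(\mathbf r_1)^2\ge\nu(\mathbf r_0)-C\delta$.

Next let $f=1-|\mathbf r-\mathbf r_0|^2/\delta^2$. At a maximum of $f\eta$ we have $\nabla^2\eta/\eta\le14/(\delta f)^2$. Hence $\eta(\mathbf r_0)^2\le\max(f\eta)^2\le\rho(\mathbf r_0)+C\delta$.

Finally, testing the equation with $f^2\eta$ gives $\int f^2(\eta^4-\nu\eta^2)\le\frac{\varepsilon^2}{2}\int|\nabla f|^2\eta^2$. Far from the cloud, $-\nu\ge c(1+r^2)$. Using this inequality twice, with nested cutoffs $f$, proves the tail bound. ∎

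Following Lassoued and Mironescu [16], write $\Psi=\eta v$ and test the equation for $\eta$ with $\eta(|v|^2-1)$. This gives the exact identity $E_\varepsilon[\Psi]=E^0_\varepsilon+\mathcal G_\varepsilon[v]$, where

$$\begin{aligned}\mathcal G_\varepsilon[v]&=\int\Big[\tfrac12\eta^2|\nabla v|^2+\varepsilon^{-2}W(\eta^2,\mathbf q,v)\Big]d\mathbf r,\\ W(\rho,\mathbf q,v)&=\rho^2\big[\tfrac12(1-|v|^2)^2+Y(v)\big]+b\rho\,v^\dagger(F|\mathbf q|-\mathbf q\cdot\boldsymbol{\mathcal F})v.\end{aligned} \tag{9}$$

All terms are nonnegative, and the last is at least $b\rho|\mathbf q||Qv|^2$.

*Energy on one sphere.—*For $0<r<R$ and a spinor field $v$ on the unit sphere, define

$$H_{\varepsilon,r}[v]=\int_{S^2}\Big[\tfrac12|\nabla_Sv|^2+\varepsilon^{-2}W_r\Big],\qquad W_r=\frac{r^2}{\rho_*(r)}W(\rho,\mathbf q,v).$$

Here $\nabla_S$ is the gradient on the sphere, and $\rho$ and $\mathbf q$ are evaluated at radius $r$. Write $v=u\zeta+w$ with $w=Qv$. Since $(1-|u|^2)^2\le2(1-|v|^2)^2+2|w|^2$,

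$$W_r\ge\kappa(r)\big[\tfrac14(1-|u|^2)^2+|w|^2\big],\qquad \kappa(r)=c\,r^3\rho_*(r). \tag{10}$$

We set $\varepsilon_r=\varepsilon/\sqrt{\kappa(r)}$.

We use the following result of planar Ginzburg–Landau theory [17,18], in the form given in Ref. [18]. Let $G_\varepsilon(u;D)=\int_D[\frac12|\nabla u|^2+(1-|u|^2)^2/4\varepsilon^2]$, let $Ju=\det\nabla u$, and let $D_\sigma$ denote a disc of radius $\sigma$.

**(GL)** If $G_\varepsilon(u_\varepsilon;D)\le C|\ln\varepsilon|$ on a bounded smooth domain $D$, then along a subsequence $Ju_\varepsilon\to\pi\sum_id_i\delta_{X_i}$. The sum is finite, the $d_i$ are nonzero integers, and the convergence holds in the dual norm of Lipschitz functions vanishing on $\partial D$. On small discs about $X_i$,

$$\liminf\big[G_\varepsilon(u_\varepsilon;D_\sigma)-\pi|d_i|\ln(\sigma/\varepsilon)\big]\ge-C.$$

The constant can be taken to depend only on $d_i$. Otherwise, rescaling and passing to a diagonal sequence would violate the bound.

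The vortex cores may be filled by other spin components, so we define their energy variationally. For $p:\mathbb C\to\mathbb C^{2F+1}$ let

$$I_\varepsilon(p;D)=\int_D\Big[\tfrac12|\nabla p|^2+\varepsilon^{-2}W_r^0(p)\Big],\qquad W_r^0(p)=\frac{r^2}{\rho_*}W(\rho_*,r\hat{\mathbf z},p).$$

Call $p$ a profile of radius $L$ if $p(X)=(\bar X/|X|)|F\rangle$ for $|X|\ge L$. Define

$$\gamma(r)=\inf_{L,p}\big[I_1(p;D_L)-\pi\ln L\big]. \tag{11}$$

The bracket does not change when $L$ is enlarged, and Lipschitz profiles suffice by density. Applying (GL) to $p(X/\varepsilon)$ and using the bound (10) gives $\gamma\ge\frac\pi2\ln\kappa-C$. Any fixed profile gives $\gamma\le C$. Multiplying $W_r^0$ by a constant $a$ shifts $\gamma$ by $\frac\pi2\ln a$, so $\gamma$ is continuous on $(0,R)$. The constant in the theorem is

$$C_0=n\int_0^R\rho_*\gamma\,dr+\tfrac12\int\rho|\nabla\zeta|^2d\mathbf r.$$

Near $\mathbf e_j$ we use the conformal coordinate $X=\xi e^{-i\varphi_j}-1$, which has unit scale at $X=0$. Let $S_\sigma$ be the sphere with the $n$ discs $|X|<\sigma$ removed. For $v=e^{i\psi}v_\Phi$ with $\psi\in H^1(S^2)$, as $\sigma\to0$,

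$$\tfrac12\int_{S_\sigma}|\nabla_Sv|^2=n\pi\ln\frac1\sigma+\Lambda(\Phi)+\tfrac12\int_{S^2}\big(|\nabla_S\psi|^2+|\nabla_S\zeta|^2\big)+o(1). \tag{12}$$

To see this, expand

$$|\nabla v|^2=|\boldsymbol\alpha_\Phi+\nabla\psi|^2+2\mathbf A\cdot(\boldsymbol\alpha_\Phi+\nabla\psi)+|\nabla\zeta|^2. \tag{13}$$

The middle term is a $\varphi$ derivative, so it integrates to zero against any axisymmetric weight. Green's formula for the conjugate harmonic function $-\sum_j\ln|1-e^{i(\varphi-\varphi_j)-|t|}|$ of $\Theta_\Phi$ gives the first two terms of Eq. (12).

It remains to treat $\boldsymbol\alpha_\Phi\cdot\nabla\psi$. Near $\mathbf e_j$, the field $\boldsymbol\alpha_\Phi$ is a bounded field plus $-\nabla\arg X$, and the latter is orthogonal to $\nabla\psi$ on every circle $|X|=\text{const}$. The cross term is thus bounded by $C\|\nabla_S\psi\|_{L^2(S_\sigma)}$. Its limit vanishes for smooth $\psi$, since $\boldsymbol\alpha_\Phi$ is divergence-free, and hence for all $\psi\in H^1$.

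The same bound gives a converse. If $\psi$ is locally $H^1$ away from the $\mathbf e_j$, and the left side of Eq. (12) is at most $n\pi\ln(1/\sigma)+C$ for all small $\sigma$, then $\psi\in H^1(S^2)$.

**Lemma 2.** (a) There are $\varepsilon_0$ and $C$, independent of $r$ and $v$, such that $H_{\varepsilon,r}[v]\ge n\pi\ln(1/\varepsilon_r)-C$ whenever $\varepsilon_r\le\varepsilon_0$.

(b) Fix $r$. Suppose that $H_{\varepsilon,r}[v_\varepsilon]-n\pi|\ln\varepsilon|$ is bounded above and that $v_\varepsilon\to v$ in $L^2(S^2)$, where $v$ is locally $H^1$ off the equator. Then $v=e^{i\psi}v_\Phi$ with distinct angles and $\psi\in H^1(S^2)$, and

$$\liminf\big(H_{\varepsilon,r}[v_\varepsilon]-n\pi|\ln\varepsilon|\big)\ge n\gamma(r)+\Lambda(\Phi)+\tfrac12\int_{S^2}\big(|\nabla_S\psi|^2+|\nabla_S\zeta|^2\big). \tag{14}$$

*Proof.* In this proof $\zeta$ is any smooth local gauge, gradients are taken on the sphere, and $\nabla_A=\nabla+i\mathbf A$. Differentiating $Pw=0$ gives $|P\nabla v-\zeta\nabla_Au|\le C|w|$. With Eq. (10), for small $\varepsilon_r$,

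$$\begin{aligned}H_{\varepsilon,r}[v]&\ge(1-\varepsilon_r)\mathcal S[u]+\tfrac12\int\big(|Q\nabla v|^2+\varepsilon_r^{-2}|w|^2\big),\\ \mathcal S[u]&=\int\Big[\tfrac12|\nabla_Au|^2+\frac{(1-|u|^2)^2}{4\varepsilon_r^2}\Big].\end{aligned} \tag{15}$$

*Counting vortices.* Take any sequence with $\varepsilon_r\to0$ and $\mathcal S\le n\pi\ln(1/\varepsilon_r)+C$. Then (GL) applies in every conformal chart. The gauge-invariant vorticity

$$\operatorname{curl}\operatorname{Im}(\bar u\nabla_Au)-\operatorname{curl}\mathbf A=2Ju+\operatorname{curl}[(|u|^2-1)\mathbf A]$$

has integral $-2\pi n$, and its last term tends to zero. The limiting degrees are therefore independent of the gauge and satisfy $\sum d_i=-n$.

On a disc $D_\sigma$ about a vortex, choose the Coulomb gauge $\mathbf A=\nabla^\perp\chi$ with $\chi=0$ on the boundary. Then $\chi=O(\sigma^2)$ and $\mathbf A=O(\sigma)$. The cross term $\int\mathbf A\cdot\operatorname{Im}(\bar u\nabla u)=-2\int\chi Ju$ has a limit of order $\sigma^2$. By (GL), the disc contributes at least $\pi|d_i|\ln(\sigma/\varepsilon_r)-C$ to $\mathcal S$. Since $\sum|d_i|\ge n$, the difference $\mathcal S-n\pi\ln(1/\varepsilon_r)$ cannot tend to $-\infty$. This proves (a).

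*Single quantization.* In case (b), the same bounds force $\sum|d_i|=n$ and

$$\|Q\nabla v_\varepsilon\|_2=O(1),\qquad\|w_\varepsilon\|_2^2=O(\varepsilon^2|\ln\varepsilon|). \tag{16}$$

They also show that the part of $\mathcal S$ outside the discs is at most $n\pi\ln(1/\sigma)+C$. Away from the vortices, $v_\varepsilon$ thus converges weakly in $H^1$, and $v=u\zeta$ with $|u|=1$.

Passing to the limit in the current on annuli shows that $u$ winds $d_i$ times around the $i$th vortex. A circle of radius $s$ about it then carries energy at least $\pi d_i^2/s-Cs$. Letting $\sigma\to0$ gives $\sum d_i^2\le n$. Hence there are $n$ distinct vortices, all with $d_i=-1$. They lie on the equator, since $v$ is not $H^1$ near them. So $v=e^{i\psi}v_\Phi$ with single-valued $\psi$, and $\psi\in H^1(S^2)$ by the converse to Eq. (12).

*Core energy.* On $D_\sigma$ write $v_\varepsilon=\mathcal Rp_\varepsilon$. Here $\mathcal R$ is a smooth spin rotation times a phase, taking $|F\rangle$ to the Coulomb-gauge $\zeta$. Then $p_\varepsilon=u_\varepsilon|F\rangle+p_\varepsilon^\perp$, and $|\nabla p_\varepsilon^\perp|\le|Q\nabla v_\varepsilon|+C|p_\varepsilon|$. The potential term, including the area element, is $[1+O(\sigma)]W^0_r(p_\varepsilon)$.

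By Eq. (16) and the estimate of the cross term above, the disc contributes at least $I_{(1+C\sigma)\varepsilon}(p_\varepsilon;D_\sigma)-C\sigma-o(1)$ to $H_{\varepsilon,r}$. Relabeling $(1+C\sigma)\varepsilon$ as $\varepsilon$, we claim that

$$\liminf\big[I_\varepsilon(p_\varepsilon;D_\sigma)-\pi\ln(\sigma/\varepsilon)\big]\ge\gamma(r). \tag{17}$$

Pass to a subsequence that realizes the lower limit, which we may assume finite. By (GL) on $D_\tau$, the annulus $\tau<|X|<\sigma$ has energy at most $\pi\ln(\sigma/\tau)+C$, with $C$ independent of $\tau$. Put $\delta=2C/\ln(\sigma/\tau)$. Fatou's lemma gives a radius $s\in(\tau,\sigma)$ and a further subsequence for which the circle $|X|=s$ carries energy at most $(\pi+\delta)/s$.

We can choose $s$ so that $p_\varepsilon\to u|F\rangle$ in $L^2$ on this circle and $u$ winds $-1$ times there. The energy bound makes this convergence uniform. On the circle we therefore have $u_\varepsilon=|u_\varepsilon|e^{i(f_\varepsilon-\arg X)}$, with $f_\varepsilon$ periodic and $\frac12\int_0^{2\pi}f_\varepsilon'^2\le\delta+o(1)$.

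Now extend $p_\varepsilon$ outward from $D_s$. First interpolate linearly to $(u_\varepsilon/|u_\varepsilon|)|F\rangle$ across a layer of width $\varepsilon$. This costs $O(\varepsilon)$, because near its zero set $W_r^0$ is comparable to the squared distance from that set. Then interpolate $f_\varepsilon$ linearly to its mean value, reaching it at $|X|=2s$. This costs at most $\pi\ln2+C\delta+o(1)$.

After rescaling and a constant phase change, the result is a profile of radius $2s/\varepsilon$. Hence

$$I_\varepsilon(p_\varepsilon;D_s)\ge\pi\ln(s/\varepsilon)+\gamma(r)-C\delta-o(1).$$

By the winding of $u$, the annulus $s<|X|<\sigma$ adds at least $\pi\ln(\sigma/s)-o(1)$. Letting $\tau\to0$ proves Eq. (17).

Finally, add the $n$ disc contributions to the energy on $S_\sigma$, which is weakly lower semicontinuous. Using Eq. (12) and letting $\sigma\to0$ gives Eq. (14). ∎

*Lower bound and straightness.—*We now prove (i). Write $\Psi_\varepsilon=\eta v_\varepsilon$, so that $\mathcal G_\varepsilon[v_\varepsilon]=O(|\ln\varepsilon|)$. On $\Omega_\varepsilon=\{\rho\ge\varepsilon^{1/3}\}$, Lemma 1 gives $\eta^2\ge(1-C\varepsilon^{1/3})\rho$. Restricting $\mathcal G_\varepsilon$ to this set and replacing $\eta^2$ by $\rho$ therefore raises it by at most $o(1)$.

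Let $T_\varepsilon=\{r\ge\varepsilon^{1/3}:\rho_*(r)\ge\varepsilon^{1/3}\}$. The spheres with $r\in T_\varepsilon$ lie in $\Omega_\varepsilon$, they have $\varepsilon_r\le C\varepsilon^{1/3}$, and $\int_{T_\varepsilon}\rho_*=\ell-O(\varepsilon^{1/3})$. Splitting the weight of the angular kinetic energy as $\rho_*+(\rho-\rho_*)$ gives

$$\begin{aligned}\Delta_\varepsilon[\Psi_\varepsilon]&\ge K_\varepsilon+\int_{T_\varepsilon}\rho_*\big(H_{\varepsilon,r}[v_\varepsilon]-n\pi|\ln\varepsilon|\big)dr-o(1),\\ K_\varepsilon&=\tfrac12\int_{\Omega_\varepsilon}\Big[\rho|\partial_rv_\varepsilon|^2+\frac{\rho-\rho_*}{r^2}|\nabla_Sv_\varepsilon|^2\Big]d\mathbf r.\end{aligned} \tag{18}$$

By Lemma 2(a), the integrand in the first line is at least $\rho_*(\frac{n\pi}2\ln\kappa-C)$, which is integrable. Hence $K_\varepsilon$ is bounded.

By Eq. (5), $v_\varepsilon$ is then bounded in $H^1_{\rm loc}(\Omega\setminus\{z=0\})$, and $\partial_rv_\varepsilon$ is bounded in $L^2_{\rm loc}(\Omega)$. The potential energy bounds $v_\varepsilon$ in $L^4_{\rm loc}(\Omega)$. A subsequence thus converges to some $v$ in $L^2_{\rm loc}(\Omega)$, almost everywhere, and in $L^2(S^2)$ for almost every $r<R$. The limit has $|v|=1$ and $Qv=0$.

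Equation (9) and Lemma 1 also give $|\Psi_\varepsilon|^2\to\rho$ in $L^2(\mathbb R^3)$. It follows that $\Psi_\varepsilon\to\sqrt\rho\,v$ in $L^4(\mathbb R^3)$.

By Fatou's lemma, the left side of Eq. (14) is integrable against $\rho_*\,dr$. Lemma 2(b) therefore applies for almost every $r<R$ and gives $v=e^{i\psi_r}v_{\Phi(r)}$ on that sphere. Since $\Lambda$ is bounded below, $\|\nabla_S\psi_r\|_2^2$ is integrable over every compact interval $T\subset(0,R)$.

We next show that $\Phi(r)$ is constant. This plays the role of the product estimate of Ref. [19], and we derive it with the Modica–Mortola device [20]. A unimodular $H^1_{\rm loc}$ function on a simply connected domain has an $H^1_{\rm loc}$ phase [21]. On the two half-shells with $r\in T$ we can thus write $v=e^{i\chi_\pm}\zeta_\pm$, with $\partial_r\chi_\pm\in L^2$. On almost every sphere, $\chi_\pm=\pm\Theta_{\Phi(r)}+\psi_r$ up to constants.

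For $t>0$ and $0<\varphi<2\pi$ define

$$g_t(r,\varphi)=\chi_+(r,\varphi,t)-\chi_-(r,\varphi,-t)+n\varphi.$$

Because $\zeta_+=e^{in\varphi}\zeta_-$, the limit $g_0$ as $t\to0$ takes values in $2\pi\mathbb Z$. It jumps by $2\pi$ at each $\varphi_j(r)$. Parseval's identity for $\Theta_{\Phi(r)}$ and the Cauchy–Schwarz inequality for $\psi_r$ give

$$\|g_t-g_0\|_2^2\le Ct\qquad\text{in }L^2(T\times(0,2\pi)).$$

Since $\int_0^1\|\partial_rg_t\|_2^2\,dt<\infty$, there is a sequence $t\to0$ with $t\|\partial_rg_t\|_2^2\to0$. Along it, the inequality $1-\cos g_t\le|g_t-g_0|$ gives

$$\|\partial_r(g_t-\sin g_t)\|_1\le\|g_t-g_0\|_2\,\|\partial_rg_t\|_2\to0.$$

But $g_t-\sin g_t\to g_0$, so $\partial_rg_0=0$. The strings are straight.

It follows that $v_\Phi^\dagger v$ is unimodular and locally $H^1$ in the simply connected set $\Omega\setminus\{0\}$. It therefore equals $e^{i\psi}$. The bounds above give $\int\rho|\nabla\psi|^2<\infty$, and since a point has zero capacity, $\psi\in\mathcal H$.

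In Eq. (18), apply weak lower semicontinuity to $K_\varepsilon$, and Fatou's lemma with Eq. (14) to the integral. By Eq. (13), the two limits add up to $C_0+\mathcal U(\Phi,\psi)$. This proves (i).

*Upper bound.—*It suffices to prove (ii) for smooth, compactly supported $\psi$, because such functions are dense in $\mathcal H$. Indeed, concavity along rays gives $\rho((1+\delta)\mathbf r)\le(1+\delta)\rho(\mathbf r)$. The dilations $\psi(\mathbf r/(1+\delta))$ thus converge to $\psi$ in the weighted gradient norm. They are $H^1$ near $\overline\Omega$ and can be mollified.

Fix $\delta>0$. Since $\gamma$ is continuous and $\rho_*\gamma$ is integrable, we can choose profiles $p(r,\cdot)$ of a common radius $L$ such that

$$\int_0^R\rho_*\big[I_1(p(r,\cdot);D_L)-\pi\ln L\big]dr\le\int_0^R\rho_*\gamma\,dr+\delta. \tag{19}$$

To do so, use finitely many Lipschitz profiles on consecutive intervals of $r$, keep the last one for $r\ge R$, and interpolate linearly over short intervals. Then $p$ is bounded and Lipschitz in both variables.

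Near $\mathbf e_j$ write $v_\Phi=\mathcal R_j(\bar X/|X|)|F\rangle$, where $\mathcal R_j$ is a smooth, $r$-independent spin rotation times a phase. Take

$$v_\varepsilon=\begin{cases}e^{i\psi}\,\mathcal R_j\,p(r,X/\varepsilon)&\text{in the cones }|X|<L\varepsilon,\\ e^{i\psi}v_\Phi&\text{elsewhere.}\end{cases}$$

The potential term vanishes outside the cones, whose solid angle is $O(\varepsilon^2)$. By Lemma 1, the region $r>R'$ contributes $O(\varepsilon^2)$ to $\mathcal G_\varepsilon$. In the remaining region, replacing $\eta^2$ by $\rho$ changes $\mathcal G_\varepsilon$ by $O(\varepsilon^{2/3}|\ln\varepsilon|)$.

Inside the cones, $\rho=\rho_*+O(\varepsilon^2)$ and $\partial_rv_\varepsilon$ is bounded. Together the cones contribute

$$n\int_0^R\rho_*\,I_1(p(r,\cdot);D_L)\,dr+O(\varepsilon).$$

Outside them, Eq. (12) holds uniformly in $r$ with $\sigma=L\varepsilon$, and dominated convergence applies to the part with weight $\rho-\rho_*$. This region contributes

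$$n\pi\ell\ln\frac1{L\varepsilon}+\mathcal U(\Phi,\psi)+\tfrac12\int\rho|\nabla\zeta|^2+o(1).$$

Adding the two and using Eq. (19) gives $\Delta_\varepsilon[\eta v_\varepsilon]\le C_0+\mathcal U(\Phi,\psi)+n\delta+o(1)$. This proves (ii).

*Interaction of the strings.—*The form $\mathcal B$ is not explicit, but a maximum principle determines the sign of $U''$.

For a smooth real periodic function $f=\sum_kf_ke^{ik\varphi}$, let $\Theta_f=\sum_kf_ke^{ik\varphi-|kt|}$. Comparing Fourier coefficients with Eq. (6) gives

$$\boldsymbol\alpha_f:=\operatorname{sgn}(z)\nabla\Theta_f=\frac1\pi\int_0^{2\pi}f'(\varphi)\,\boldsymbol\alpha_\varphi\,d\varphi.$$

Define the quadratic form

$$\mathcal D(f,f)=\min_{\psi\in\mathcal H}\ \tfrac12\int\rho\,|\boldsymbol\alpha_f+\nabla\psi|^2.$$

Since $\boldsymbol\alpha_f$ is divergence-free on each sphere, $\int\rho_*\boldsymbol\alpha_f\cdot\nabla\psi=0$. Also $\frac12\int\rho_*|\boldsymbol\alpha_f|^2=2\pi\ell\sum_k|k||f_k|^2$. Hence

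$$\mathcal D(f,f)=2\pi\ell\sum_k|k||f_k|^2+\mathcal B(\boldsymbol\alpha_f,\boldsymbol\alpha_f).$$

Using $-\ln|2\sin(\varphi/2)|=\sum_{k\ge1}\cos(k\varphi)/k$ and Eq. (8), we obtain

$$\mathcal D(f,g)=\frac1{\pi^2}\iint f'(\varphi)g'(\varphi')U(\varphi-\varphi')=-\frac1{\pi^2}\iint f(\varphi)g(\varphi')U''(\varphi-\varphi'), \tag{20}$$

where $U''$ is understood as a distribution.

By mirror symmetry, the minimizing $\psi$ can be taken odd in $z$. With $\Omega_+=\Omega\cap\{z>0\}$, it follows that

$$\mathcal D(f,f)=\min\Big\{\int_{\Omega_+}\rho|\nabla\vartheta|^2:\ \vartheta=f(\varphi)\text{ on }z=0\Big\}. \tag{21}$$

We now use the contraction argument of Beurling and Deny [22]. Let $f,g\ge0$ be nonzero with disjoint supports, and let $\vartheta$ be the minimizer in Eq. (21) for $f-g$. Then $|\vartheta|$ has the same energy and the boundary values $f+g$. Hence $\mathcal D(f+g,f+g)\le\mathcal D(f-g,f-g)$, that is, $\mathcal D(f,g)\le0$.

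If equality held, $|\vartheta|$ would be a minimizer and would solve $\nabla\cdot(\rho\nabla|\vartheta|)=0$ in $\Omega_+$. But $\vartheta$ is continuous and takes both signs in this connected set, so $|\vartheta|$ has an interior zero. This contradicts the strong maximum principle. Thus $\mathcal D(f,g)<0$.

Letting $g$ concentrate at a point in Eq. (20) shows that $U''$ is a nonnegative measure on $(0,2\pi)$. The strict inequality shows that it vanishes on no interval. Therefore $U$ is strictly convex.

Finally, order the angles and set $\varphi_{j+n}=\varphi_j+2\pi$. For each $k=1,\dots,n-1$, the $n$ arcs $\varphi_{j+k}-\varphi_j$ lie in $(0,2\pi)$ and sum to $2\pi k$. The classical argument by Jensen's inequality gives

$$\sum_{i\ne j}U(\varphi_i-\varphi_j)=\sum_{k=1}^{n-1}\sum_{j=1}^nU(\varphi_{j+k}-\varphi_j)\ge n\sum_{k=1}^{n-1}U(2\pi k/n).$$

Equal spacing attains the bound, and equality in the $k=1$ term forces equal spacing. This proves (iii).

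By (ii), ground states satisfy the hypothesis of (i). Comparing the two bounds shows that their limits minimize $\mathcal U$, which completes the proof of the theorem. ∎

In conclusion, the Thomas–Fermi ground state of a ferromagnetic spin-$F$ condensate in a quadrupole field is a Dirac monopole with $2F$ straight, singly quantized strings forming a regular planar star. For $F=1$ in a spherical trap, these are the two opposite strings of Ref. [5]. For $F=2$ and $F=3$, the strings point to the vertices of a square and a hexagon, whereas an isotropic shell gives a tetrahedron and an octahedron [8]. The difference arises because the quadrupole field makes the density lowest in the equatorial plane. The resulting saving in line tension grows as $|\ln\varepsilon|$, while the repulsion between strings remains of order one.

The theorem is asymptotic at fixed field gradient and gives no explicit threshold for $\varepsilon$. It does not cover strongly oblate traps, dipolar or nonferromagnetic interactions, or the magnetically trapped weak-field seeking state.
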